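\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide,booktabs,hyperref}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\sprod}[2]{\langle #1, #2 \rangle}
\newcommand{\Kt}{\widetilde K}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Multigrid for Isogeometric Analysis with Convergence Rates Independent of Mesh Size, Spline Degree and Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a multigrid method for tensor product splines of maximum smoothness whose convergence rate is bounded by an absolute constant. For all degrees $p\ge2$, all mesh sizes and all dimensions $d$, a V-cycle with one undamped pre- and post-smoothing step contracts the energy norm of the error by a factor of at most $5/6$. For $N$ unknowns, a cycle takes $\mathcal O(dpN)$ operations, again with an absolute constant.

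The smoother refines the subspace corrected mass smoother of Hofreither and Takacs. For their original smoother, we determine the dependence on the dimension: the worst-case rate of the V-cycle with $\nu$ pre- and post-smoothing steps is $1-\pi^2\nu/(24d)+\mathcal O(d^{-2})$, and no choice of the parameters removes the deterioration. Both results rest on a sharp, dimension-free error estimate for the Galerkin projector. This estimate also gives a V-cycle with rate at most $2/3$ for arbitrary knots and smoothness, at the price of a logarithmic factor in the cost.
\end{abstract}

\section{Introduction}

Isogeometric Analysis (IgA) \cite{Hughes} discretizes partial differential equations with tensor product splines, typically of high degree and high smoothness. Three parameters govern the resulting linear systems: the mesh size $h$, the spline degree $p$ and the dimension $d$. Multigrid methods with classical smoothers cope well with $h$, but slow down drastically as $p$ grows.

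Provably $p$-robust multigrid methods were obtained in \cite{HTZ} for $d\le2$ and by Hofreither and Takacs \cite{HT} for every $d$. Their \emph{subspace corrected mass smoother} splits the univariate spline space into a large subspace, on which a robust inverse inequality holds \cite{TT}, and its $L_2$-orthogonal complement. The main theorem of \cite{HT} states that for each $d$ there are a damping parameter and a number of smoothing steps for which the two-grid method converges uniformly in $h$ and $p$. The W-cycle is covered as well. These parameters and the rate depend on $d$ in an unspecified way. The experiments in \cite{HT} use a V-cycle with one undamped step, and the growth of the iteration numbers with $d$ observed there is left unanalyzed.

The smoother has since been carried over to multi-patch domains \cite{Takacs} and to biharmonic problems; see \cite{ST} and the references therein. The underlying estimates were sharpened and extended to arbitrary knots by Sande, Manni and Speleers \cite{SMS19,SMS20}. A V-cycle bound with an unspecified, $d$-dependent constant can be had by combining the estimates of \cite{HT} with the theory of Braess and Hackbusch \cite{BH}. We know of no earlier result which quantifies the rate or makes it independent of all three parameters.

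Independence of the dimension is better understood for preconditioners. Tensor products of $L_2$-orthogonal multilevel splittings provide it \cite{GO,DSS,GH}, but those results do not track the spline degree. Fast diagonalization \cite{LRT,SaTa} solves the model problem exactly at superlinear cost. Montardini, Takacs and Tani \cite{MTT} recently combined it with the splitting of \cite{HT} and the fast Fourier transform. Their condition number estimate is robust in $h$ and $p$, and its proof carries over to any $d$ without loss. Its constant is not explicit, and the cost for fixed $d$ is $\mathcal O(N(\log N+p))$, where $N$ is the number of unknowns.

In the present work, we bring the orthogonal multilevel idea into the smoother. We split the large subspace of \cite{HT} further into $k+1$ frequency bands, so that $k=0$ gives back the original smoother. For $p\ge2$, we prove that the rate $q$ of the V-cycle with $\nu$ undamped pre- and post-smoothing steps satisfies
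\[
 q\le\frac{C}{C+2\nu},\qquad
 C=1+\frac{76+4^{-k}(48d-64)}{\pi^2}.
\]
If $4^k\ge4d$, this gives $q\le5/(5+\nu)$ for all $h$, $p$ and $d$. The same bounds hold for $p=1$ with $\nu$ replaced by $3\nu/10$ and a damped smoother. We also prove a lower bound which matches the term $48d/(\pi^24^k)$, including its constant. It shows that the original smoother needs a number of steps proportional to $d$, however its parameters are tuned.

For every $k$, a cycle costs $\mathcal O(\nu dpN)$ operations with an absolute constant. For $\nu=1$, this is the order of one multiplication with the stiffness matrix in Kronecker form. The term $p^{3d}$ in the cost estimate of \cite{HT} disappears, and no relation between $h$ and $p$ is required. For arbitrary knots and smoothness, we also obtain an absolute bound on the rate. There, however, our cost estimate exceeds $\mathcal O(\nu dpN)$ by a logarithmic factor which we have not been able to remove.

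The paper is structured as follows. Section~\ref{sec:prelim} fixes the model problem and the multigrid framework. Section~\ref{sec:split} proves the stability of the refined splitting with explicit constants. Section~\ref{sec:mg} defines the smoothers and contains the upper and lower bounds. Section~\ref{sec:cost} describes the realization and its cost. The estimate for the Galerkin projector is proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spline spaces and model problem}

Let $m=2^\ell$ and $h=1/m$, and let $S$ be the space of $C^{p-1}$ splines of degree $p\ge1$ on the uniform grid of $(0,1)$ with mesh size $h$. Its dimension is $n=m+p$, and we represent it in the B-spline basis with open knot vector. On $\Omega=(0,1)^d$ we use the $d$-fold tensor product $V=S^d$, which has dimension $N=n^d$. We write $(\cdot,\cdot)$ and $\norm\cdot_0$ for the $L_2$ scalar product and norm, and $|\cdot|_1$ for the $H^1$-seminorm.

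As in \cite{HT}, we consider $-\Delta u+u=f$ with Neumann boundary conditions, that is, $Au=f$ with
\[
 \sprod{Au}{v}=(\nabla u,\nabla v)+(u,v),\qquad u,v\in V.
\]
Solvers for this problem serve as preconditioners on mapped domains \cite{SaTa}.

Let $M,K:S\to S'$ be the univariate mass and stiffness operators, and let $M^d=M\otimes\dots\otimes M$. For $B:S\to S'$, we obtain $B^{[i]}$ from $M^d$ by replacing the $i$th factor with $B$. Thus
\begin{equation}\label{eq:A}
 A=M^d+\sum_{i=1}^dK^{[i]}.
\end{equation}
Inequalities between operators are meant in the sense of quadratic forms. They are preserved by $B\mapsto B^{[i]}$.

\subsection{The multigrid framework}

We consider a hierarchy of nested spaces with Galerkin operators and an exact solver on the coarsest level. On any other level, let $V_c\subset V$ be the next coarser space and $T_c$ the $A$-orthogonal projector onto it. Except in Section~\ref{sec:general}, $V_c=(S_c)^d$, where $S_c$ is the spline space with mesh size $2h$.

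Given a self-adjoint positive definite $L:V\to V'$ and $\tau>0$, a smoothing step is $u\mapsto u+\tau L^{-1}(f-Au)$. A cycle consists of $\nu\ge1$ such steps, a coarse-grid correction and $\nu$ further steps. Its error propagation operator is
\begin{equation}\label{eq:E}
 E=G^\nu(I-T_c+FT_c)G^\nu,\qquad G=I-X,\qquad X=\tau L^{-1}A.
\end{equation}
Here $F=0$ for the two-grid method, $F=E_c$ for the V-cycle and $F=E_c^2$ for the W-cycle, where $E_c$ is the corresponding operator on $V_c$. By induction, $E$ is self-adjoint and positive semidefinite in the $A$-scalar product. Hence the \emph{rate} $q:=\norm E_A$ is also the spectral radius of $E$. The two-grid method without post-smoothing, as considered in \cite{HT}, has the contraction number $\norm{(I-T_c)G^\nu}_A=\sqrt q$.

The next theorem is essentially due to Braess and Hackbusch \cite{BH}. We include the proof because we allow some over-relaxation.

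\begin{theorem}\label{thm:abstract}
Suppose that on each level but the coarsest,
\[
 \tau A\le\tfrac32L\qquad\text{and}\qquad
 \norm e_L^2\le C\norm e_A^2\quad\text{for all } e\in V\text{ with }T_ce=0.
\]
Then $q\le C/(C+2\nu\tau)$ for the two-grid method, the V-cycle and the W-cycle.
\end{theorem}

\begin{proof}
Let $\bar q=C/(C+2\nu\tau)$ and assume inductively that $\norm F_A\le\bar q$. For $v\in V$, put $w=G^\nu v$ and $e=w-T_cw$. From $\norm e_A^2=\sprod{Aw}e\le\norm{Aw}_{L^{-1}}\norm e_L$ we get $\norm e_A^2\le C\tau^{-1}(Xw,w)_A$. Since $(1-\bar q)C/\tau=2\nu\bar q$, it follows that
\[
 (Ev,v)_A\le\bar q\norm w_A^2+(1-\bar q)\norm e_A^2
 \le\bar q\,\big((I+2\nu X)(I-X)^{2\nu}v,v\big)_A.
\]
The spectrum of $X$ lies in $(0,\frac32]$. The function $(1+2\nu x)(1-x)^{2\nu}$ is at most $e^{2\nu x}e^{-2\nu x}=1$ on $[0,1]$ and at most $(1+3\nu)4^{-\nu}\le1$ on $[1,\frac32]$.
\end{proof}

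Lower bounds will come from the following observation.

\begin{lemma}\label{lem:lower}
Let $v\ne0$ satisfy $T_cv=0$ and be a linear combination of eigenvectors of $X$ whose eigenvalues $x$ satisfy $|1-x|\ge\gamma\ge0$. Then $q\ge\gamma^{2\nu}$ for each of the three cycles.
\end{lemma}

\begin{proof}
As $F$ is positive semidefinite, \eqref{eq:E} gives
$q\ge\norm{(I-T_c)G^\nu}_A^2=\norm{G^\nu(I-T_c)}_A^2\ge\norm{G^\nu v}_A^2/\norm v_A^2$.
\end{proof}

\section{Multilevel splittings of spline spaces}\label{sec:split}

Throughout this section, $d=1$. For $j\ge0$, let
\[
 h_j=2^jh,\qquad\theta_j=h_j/\pi,\qquad\sigma_j=12h_j^{-2}.
\]
For $j\le\ell$, let $Z_j$ consist of the $C^{p-1}$ splines of degree $p$ and mesh size $h_j$ whose odd derivatives of order less than $p$ vanish at $0$ and $1$. Equivalently, $Z_j$ consists of the restrictions to $(0,1)$ of the even splines on the circle $\mathbb T=\mathbb R/2\mathbb Z$. For $j>\ell$, let $Z_j$ be the space of constants. Then $S\supset Z_0\supset Z_1\supset\cdots$, and $Z_0$ is the space called $S_0$ in \cite{HT}. Its codimension in $S$ is at most $p$.

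Let $Q_j$ be the $L_2$-orthogonal projector onto $Z_j$. Let $\Pi_j$ be the \emph{Ritz projector} onto $Z_j$, which preserves the mean value and makes the error orthogonal to $Z_j$ in the $H^1$-seminorm.

\subsection{Approximation and inverse estimates}

The estimates in this subsection are known \cite{TT,SMS19,SMS20}. We recall their short proofs in the form in which we need them.

\begin{lemma}\label{lem:ritz}
Let $\mathcal S$ be the space of $C^{p-1}$ splines of degree $p\ge1$ on an arbitrary grid of $(0,1)$ or of $\mathbb T$ whose largest interval has length $H$. If $e\in H^1$ has mean zero and $(e',s')=0$ for all $s\in\mathcal S$, then $\norm e_0\le(H/\pi)|e|_1$.
\end{lemma}

\begin{proof}
The function $e'$ is orthogonal to all maximally smooth splines $s$ of degree $p-1$ on the grid. On $\mathbb T$, this uses in addition that $e'$ has mean zero. Let $g(x)=\int_0^xe$, which vanishes at both ends of the interval or is periodic, respectively. Then $\norm e_0^2=-(e',g-s)$. So it suffices to find $s$ with $\norm{g-s}_0\le(H/\pi)|g|_1$. For $p=1$, take the interval means of $g$ and use the Poincar\'e inequality. For $p>1$, take the Ritz projection of $g$ and use the lemma for degree $p-1$.
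\end{proof}

\begin{lemma}\label{lem:Z}
For $j\ge0$, $u\in H^1(0,1)$ and $z\in Z_j$, we have
\begin{equation}\label{eq:JB}
 \norm{u-\Pi_ju}_0\le\theta_j|u-\Pi_ju|_1,\qquad|z|_1^2\le\sigma_j\norm z_0^2.
\end{equation}
If $p\ge2$, then also $z'(0)=z'(1)=0$ and $\norm{z''}_0^2\le\sigma_j|z|_1^2$.
\end{lemma}

\begin{proof}
For $j>\ell$, only the Poincar\'e inequality is needed. Let $j\le\ell$. The even extension of $u-\Pi_ju$ to $\mathbb T$ is orthogonal, in the seminorm, to the even splines by definition and to the odd ones by parity. Thus Lemma~\ref{lem:ritz} applies.

Every spline $z$ on $\mathbb T$ of positive degree and maximum smoothness satisfies $|z|_1^2\le\sigma_j\norm z_0^2$. For degree one, this holds on each interval. For higher degrees, induction applied to $z'$ gives $\norm{z''}_0^2\le\sigma_j|z|_1^2$, and then $|z|_1^2=-(z,z'')\le\sigma_j^{1/2}\norm z_0|z|_1$.
\end{proof}

\subsection{Stability of the splitting}

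Fix an integer $k\ge0$. We decompose $u\in S$ into $L_2$-orthogonal parts,
\begin{equation}\label{eq:split}
 u=r_0+\sum_{j=0}^kw_j,\qquad
 r_0=u-Q_0u,\quad w_j=(Q_j-Q_{j+1})u\ \ (j<k),\quad w_k=Q_ku,
\end{equation}
and define the self-adjoint operator $\Kt:S\to S'$ by
\[
 \sprod{\Kt u}u=|r_0|_1^2+\sum_{j=0}^k\sigma_j\norm{w_j}_0^2.
\]
We will use the constants
\[
 c_k=1+\frac{76-64\cdot4^{-k}}{\pi^2},\qquad
 \tau_*=\begin{cases}1&\text{if }p\ge2\text{ or }k=0,\\ 3/10&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:stable}
For all $h$, $p$ and $k$, we have $\tau_*K\le\frac32\Kt$ and $\Kt\le\sigma_kM+c_kK$.
\end{theorem}

\begin{proof}
Write $b_j^2=\sigma_j\norm{w_j}_0^2$.

\emph{First inequality, $p\ge2$.} Let $r_j=u-Q_ju$ for $j\le k$ and $r_{k+1}=u$. Then $r_{j+1}=r_j+w_j$, where $w_j\in Z_j$ and $r_j$ is $L_2$-orthogonal to $Z_j$. Let $\kappa>0$ and $\mu=(1+\kappa)\sigma_j/2$. By Lemma~\ref{lem:Z},
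\[
 \norm{w_j''+\mu w_j}_0^2=\norm{w_j''}_0^2-2\mu|w_j|_1^2+\mu^2\norm{w_j}_0^2
 \le-\kappa\sigma_j|w_j|_1^2+\mu^2\norm{w_j}_0^2.
\]
Integration by parts, orthogonality and Young's inequality now give
\begin{align*}
 |r_{j+1}|_1^2-|r_j|_1^2&=|w_j|_1^2-2(w_j''+\mu w_j,r_j)\\
 &\le|w_j|_1^2+\frac{\norm{w_j''+\mu w_j}_0^2}{\kappa\sigma_j}+\kappa\sigma_j\norm{r_j}_0^2
 \le\frac{(1+\kappa)^2}{4\kappa}b_j^2+\kappa\sigma_j\norm{r_j}_0^2.
\end{align*}
We have $\norm{r_j}_0^2=\norm{r_0}_0^2+\sum_{i<j}\norm{w_i}_0^2$ and $\norm{r_0}_0\le\norm{r_0-\Pi_0r_0}_0\le\theta_0|r_0|_1$. Moreover, $\sum_{j>i}\sigma_j\le\sigma_i/3$ and $\theta_0^2\sum_j\sigma_j\le16/\pi^2$. Summation over $j=0,\dots,k$ therefore yields
\[
 |u|_1^2\le\Big(1+\frac{16\kappa}{\pi^2}\Big)|r_0|_1^2
 +\Big(\frac{(1+\kappa)^2}{4\kappa}+\frac\kappa3\Big)\sum_{j=0}^kb_j^2.
\]
For $\kappa=4/13$, the two factors are $1+64/(13\pi^2)$ and $931/624$. Both are less than $3/2$.

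\emph{First inequality, $p=1$.} Here $S=Z_0$, so $r_0=0$, and $|w_j|_1\le b_j$ by \eqref{eq:JB}. This settles $k=0$. Now let $i<j\le\ell$. A linear function $v$ on an interval of length $h_i$ satisfies $v(y)^2\le4h_i^{-1}\norm v_0^2$ at either endpoint $y$. On each interval $(y,y+h_j)$ of the coarser grid, $w_j'$ is therefore multiplied in $(w_i',w_j')$ by a number which satisfies
\[
 |w_i(y+h_j)-w_i(y)|^2\le8h_i^{-1}\norm{w_i}_{L_2(y,y+h_j)}^2.
\]
As $w_j'$ is constant on these intervals, we obtain
\[
 |(w_i',w_j')|\le\sqrt{8/(h_ih_j)}\,\norm{w_i}_0|w_j|_1\le\sqrt{2/3}\;2^{-(j-i)/2}\,b_ib_j.
\]
For $j>\ell$, the left-hand side vanishes. Hence
\[
 |u|_1^2\le\Big(1+\frac{2\sqrt{2/3}}{\sqrt2-1}\Big)\sum_jb_j^2\le5\sum_jb_j^2.
\]

\emph{Second inequality.} Let $e_0=u-\Pi_0u$ and $e_i=(\Pi_{i-1}-\Pi_i)u$ for $1\le i\le k$. These functions are orthogonal in the seminorm, so $\sum_i|e_i|_1^2\le|u|_1^2$. By \eqref{eq:JB}, $\norm{e_i}_0\le\theta_i|e_i|_1$. Since $r_0=e_0-Q_0e_0$ and $e_0$ is orthogonal to $Z_0$ in the seminorm,
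\begin{equation}\label{eq:r0}
 |r_0|_1^2=|e_0|_1^2+|Q_0e_0|_1^2\le(1+\sigma_0\theta_0^2)|e_0|_1^2\le\Big(1+\frac{12}{\pi^2}\Big)|u|_1^2.
\end{equation}
For $j<k$, the projector $D_j=Q_j-Q_{j+1}$ annihilates $\Pi_{j+1}u$, so $w_j=\sum_{i\le j+1}D_je_i$. We have $\sigma_j\sum_{i\le j+1}\theta_i^2\le\frac43\sigma_j\theta_{j+1}^2=64/\pi^2$. The Cauchy--Schwarz inequality and the mutual orthogonality of the $D_j$ give
\begin{equation}\label{eq:wj}
 \sum_{j<k}b_j^2\le\frac{64}{\pi^2}\sum_{i=0}^k\theta_i^{-2}\sum_{j<k}\norm{D_je_i}_0^2
 \le\frac{64}{\pi^2}\sum_{i=0}^k\theta_i^{-2}\norm{e_i}_0^2\le\frac{64}{\pi^2}|u|_1^2.
\end{equation}
Finally, $\sigma_k\ge4^{-k}\sigma_j$ implies
\[
 \sprod{\Kt u}u-\sigma_k\norm u_0^2\le|r_0|_1^2+(1-4^{-k})\sum_{j<k}b_j^2,
\]
and we insert \eqref{eq:r0} and \eqref{eq:wj}.
\end{proof}

\section{Construction and analysis of the multigrid method}\label{sec:mg}

The constant in the coarse-grid approximation property of \cite{HT} is obtained by induction over $d$ and depends on $d$. The following theorem, proved in the Appendix, shows that the univariate constant is valid in every dimension.

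\begin{theorem}\label{thm:tensor}
Let $V_c$ be a tensor product of $d$ spaces of continuous splines on $(0,1)$, with arbitrary positive degrees, breakpoints and multiplicities. Let $H$ be the largest distance between consecutive breakpoints. Then every $e\in H^1(\Omega)$ which is $A$-orthogonal to $V_c$ satisfies
\[
 \norm e_0\le\frac H\pi\norm e_A.
\]
For no $d$ can $1/\pi$ be replaced by a smaller constant.
\end{theorem}

\subsection{The smoother and the main result}

On each level, we replace $K$ by $\Kt$ in \eqref{eq:A} and define
\begin{equation}\label{eq:L}
 L=M^d+\sum_{i=1}^d\Kt^{[i]}.
\end{equation}
This is an additive subspace correction smoother, since $L$ is block diagonal with respect to the tensor products of the subspaces in \eqref{eq:split}. For $k=0$, it keeps the diagonal blocks of $A$ and replaces the stiffness operator on $Z_0$ by $12h^{-2}$ times the mass operator. This is exactly the smoother of \cite{HT}.

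\begin{theorem}\label{thm:main}
Let $d,p,\nu\ge1$, $k\ge0$ and $0<\tau\le\tau_*$, and put $\delta=48d/(\pi^24^k)$. For every mesh size and every number of levels, the two-grid method, the V-cycle and the W-cycle with the smoother \eqref{eq:L} satisfy
\[
 q\le\frac{\delta+c_k}{\delta+c_k+2\nu\tau}.
\]
In particular, if $4^k\ge4d$, then
\[
 q\le\frac5{5+\nu\tau}
\]
independently of $h$, $p$ and $d$. For $p\ge2$ and $\nu=\tau=1$, this is $q\le5/6$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:stable} in each direction. Since $\tau\le1\le c_k$, this gives
\[
 \tau A\le\tfrac32L\qquad\text{and}\qquad L\le d\sigma_kM^d+c_kA.
\]
If $T_ce=0$, then Theorem~\ref{thm:tensor} with $H=2h$ yields
\[
 \norm e_L^2\le\big(d\sigma_k(2h/\pi)^2+c_k\big)\norm e_A^2=(\delta+c_k)\norm e_A^2.
\]
Now apply Theorem~\ref{thm:abstract}. If $4^k\ge4d$, then $\delta+c_k\le1+88/\pi^2<10$.
\end{proof}

In the case $q\le5/6$, one V-cycle is a preconditioner for $A$ with condition number at most $6$.

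\subsection{Sharpness of the dependence on the dimension}

We now show that the term $\delta$ reflects the actual behavior of the method. In this subsection, the hierarchy has at least two levels, and $q$ is the rate of any of the three cycles. Let
\[
 \beta_p=\sum_{i=0}^\infty(2i+1)^{-2p}.
\]
Thus $\beta_1=\pi^2/8$, $\beta_2=\pi^4/96<1.015$, and $\beta_p$ decreases to $1$. We write $x_+=\max(x,0)$.

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(a)] For all $d,p,\nu\ge1$, $k\ge0$ and $\tau>0$,
\[
 \liminf_{h\to0}q\ge(1-\tau\beta_p/\delta)_+^{2\nu}.
\]
\item[(b)] Let $k=0$, and replace $\sigma_0$ in the definition of $\Kt$ by an arbitrary positive number. If $h$ is below a threshold which depends only on $p$, then
\[
 q\ge1-12\nu/d
\]
for all $d$, $\nu$ and all choices of $\sigma_0$ and $\tau>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the well-known discrete eigenfunctions in $Z_0$, cf.~\cite{MTT}. Let $\phi_0=1$ and
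\[
 \phi_j(x)=\sum_{i\in\mathbb Z}(j+2mi)^{-p-1}\cos\big(\pi(j+2mi)x\big),\qquad1\le j<m.
\]
These functions are even and $2$-periodic, and their derivatives of order $p+1$ are combinations of Dirac measures on $h\mathbb Z$. Hence $\phi_j\in Z_0$. The frequencies $|j+2mi|$ are pairwise distinct, so the $\phi_j$ are orthogonal in $L_2$ and in the seminorm. For $j\ge1$, the quotients $\lambda_j=|\phi_j|_1^2/\norm{\phi_j}_0^2$ satisfy
\begin{equation}\label{eq:lam}
 \pi^2j^2\le\lambda_j=\pi^2\frac{\sum_i(j+2mi)^{-2p}}{\sum_i(j+2mi)^{-2p-2}}
 \le\pi^2j^2\sum_{i\in\mathbb Z}\Big(1+\frac{2mi}j\Big)^{-2p}.
\end{equation}
Let $m>6(p+1)$, let $J=\dim S_c=m/2+p$, and put $\Lambda=1+\max_{1\le j\le J}\lambda_j$. The right-hand side of \eqref{eq:lam} increases with $j$, and $J/m\to1/2$ as $h\to0$. Therefore
\begin{equation}\label{eq:Lam}
 \limsup_{h\to0}h^2\Lambda\le\frac{\pi^2}4\sum_{i\in\mathbb Z}(1+4i)^{-2p}=\frac{\pi^2}4\beta_p.
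\end{equation}

Consider the space $Y=S\otimes1\otimes\dots\otimes1$ of splines which depend only on $x_1$. We have $K1=0$ and $\Kt1=\sigma_kM1$. So $A$ and $L$ both map $Y$ onto $S'\otimes M1\otimes\dots\otimes M1$, and $Y$ is invariant under $X$. Put $\rho=1+d\sigma_k$. On the subspace of $Y$ spanned by $\phi_0(x_1),\dots,\phi_J(x_1)$, we have $A\le\Lambda M^d$ and $L\ge\rho M^d$. By the min-max principle, $X|_Y$ has at least $J+1$ eigenvalues in $(0,\tau\Lambda/\rho]$.

For $v=s\otimes1\otimes\dots\otimes1$, the condition $T_cv=0$ means that $(K+M)s$ vanishes on $S_c$. These are only $J$ linear conditions, so Lemma~\ref{lem:lower} gives
\begin{equation}\label{eq:qlow}
 q\ge(1-\tau\Lambda/\rho)_+^{2\nu}.
\end{equation}
Since $\rho\ge12d\,4^{-k}h^{-2}$, part (a) follows from \eqref{eq:Lam}.

The estimate \eqref{eq:qlow} remains valid in the setting of (b). As $\beta_p<4/3$, we may assume that $h^2\Lambda\le\pi^2/3$. If $\tau/\rho<18h^2/(\pi^2d)$, then $\tau\Lambda/\rho<6/d$, and \eqref{eq:qlow} together with Bernoulli's inequality gives the claim.

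Otherwise, consider the span of all products $\phi_{j_1}\otimes\dots\otimes\phi_{j_d}$ with $m/3\le j_i<m$. Its dimension is at least $(2m/3-1)^d>J^d=\dim V_c$. On this span, $L=\rho M^d$ and, by \eqref{eq:lam}, $A\ge\frac19\pi^2dh^{-2}M^d$. Hence $\tau A\ge2L$ there. So $X$ has more than $\dim V_c$ eigenvalues in $[2,\infty)$, and Lemma~\ref{lem:lower} gives $q\ge1$.
\end{proof}

For the original smoother, the two bounds agree to leading order.

\begin{corollary}\label{cor:sharp}
Let $k=0$ and $0<\tau\le1$, and let $q_d$ be the supremum of the V-cycle rates over all $h$ and $p$. Then
\[
 \frac{\pi^2\nu\tau}{24d+6+\pi^2(\frac12+\nu\tau)}\le1-q_d\le\frac{\pi^2\nu\tau}{24d}.
\]
\end{corollary}

\begin{proof}
The left inequality is Theorem~\ref{thm:main}. The right one follows from Theorem~\ref{thm:lower}(a) with $p\to\infty$ and Bernoulli's inequality.
\end{proof}

The bounds are close already in low dimensions, as Table~\ref{tab} shows.

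\begin{table}[ht]
\caption{Bounds from Theorems~\ref{thm:main} and~\ref{thm:lower} for the original smoother ($k=0$, $\nu=\tau=1$), valid for every $p\ge2$.}\label{tab}
\centering
\begin{tabular}{lccccc}
\toprule
$d$&1&2&3&10&100\\
\midrule
upper bound for $q$, all $h$&0.780&0.857&0.894&0.963&0.9960\\
lower bound for $q$ as $h\to0$&0.626&0.802&0.865&0.958&0.9958\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Arbitrary knots and smoothness}\label{sec:general}

Theorem~\ref{thm:tensor} does not require uniform grids. We now consider any nested hierarchy of tensor products of continuous spline spaces, with degrees between $1$ and $p$ and arbitrary breakpoints and multiplicities. The smoother is built from the resolvent products of alternating direction methods \cite{Douglas,SaTa}, summed in the manner of a quadrature rule for $\int_0^\infty e^{-tA}\,dt$, cf.~\cite{Grasedyck}.

On a given level, let $M_i$ and $K_i$ be the univariate operators in direction $i$, let $M^d=M_1\otimes\dots\otimes M_d$, and let $h_{\min}$ be the length of the shortest interval. Put $\theta=H/\pi$, where $H$ is the length of the longest interval on the next coarser level. By the inverse inequality $|v|_1\le2\sqrt3\,p^2\norm v_0$ for polynomials of degree $p$ on $(0,1)$ (see \cite{Schwab}), we have $A\le\bar sM^d$ with $\bar s=1+12dp^4h_{\min}^{-2}$. Let $J$ be the least integer with $2^J\ge3+12\theta^2\bar s$, and define
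\begin{equation}\label{eq:Lgen}
 L^{-1}=\sum_{j=0}^Jt_j\bigotimes_{i=1}^d\big(B_{ij}^{-1}M_iB_{ij}^{-1}\big),\qquad
 B_{ij}=M_i+t_j\Big(K_i+\frac1dM_i\Big),\qquad t_j=2^{-j}\theta^2.
\end{equation}

\begin{theorem}\label{thm:general}
With the smoother \eqref{eq:Lgen} and $\tau=3/4$, all three cycles satisfy $q\le2/(2+\nu)$.
\end{theorem}

\begin{proof}
In each direction, choose an $L_2$-orthonormal basis which diagonalizes $K_i+M_i/d$. Consider a product of basis functions with eigenvalues $x_1,\dots,x_d$. The corresponding diagonal entries of $A$ and $L^{-1}$ are $s=\sum_ix_i\le\bar s$ and $b=\sum_jt_jg(t_j)$, where $g(t)=\prod_i(1+tx_i)^{-2}$. The function $g$ is decreasing, and $e^{-2ts}\le g(t)\le(1+ts)^{-2}$. Hence $b\le2\int_0^\infty g\le2/s$ and
\[
 b\ge\int_{t_J}^{2\theta^2}g\ge\frac{1-e^{-4\theta^2s}}{2s}-t_J
 \ge\frac{2\theta^2}{1+4\theta^2s}-t_J\ge\frac53\,\frac{\theta^2}{1+4\theta^2s}.
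\]
This means that $A\le2L$ and $L\le\frac35(\theta^{-2}M^d+4A)$. By Theorem~\ref{thm:tensor}, the assumptions of Theorem~\ref{thm:abstract} hold with $C=3$.
\end{proof}

The matrices in \eqref{eq:Lgen} have bandwidth at most $p$. Once they are factorized, a smoothing step takes $\mathcal O\big(dpN\log(2dpH/h_{\min})\big)$ operations. We show next that the smoother \eqref{eq:L} needs no such logarithm.

\section{Computational realization}\label{sec:cost}

We return to uniform grids. All constants hidden in the $\mathcal O$-notation are absolute; in particular, they do not depend on $d$ or $k$. We count exact arithmetic operations, charge $\mathcal O(p^3)$ for a symmetric eigenvalue problem of size $\mathcal O(p)$, and take the univariate matrices on the finest level as given. Underlined symbols denote matrices in the B-spline basis.

\subsection{Local bases for the spaces $Z_j$}

For $j\le\ell$, let $\varphi_t$ be the $2$-periodized B-spline of degree $p$ and mesh size $h_j$ with center $t$. The centers run through $h_j\mathbb Z$ for odd $p$ and through $h_j(\mathbb Z+\frac12)$ for even $p$. Reflection at $0$ maps $\varphi_t$ to $\varphi_{-t}$. So the functions $\varphi_t+\varphi_{-t}$ with $t\in[0,1]$ form a basis of $Z_j$, which we order by $t$. On $(0,1)$, each of them vanishes at distance more than $(p+1)h_j/2$ from $t$. The mass matrix of $Z_j$ therefore has bandwidth $\mathcal O(p)$.

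Put $Z_{-1}=S$, and let $P_j$ be the matrix of the embedding $Z_j\subset Z_{j-1}$. An entry of $P_j$ can be nonzero only if the two basis functions involved are located within distance $\mathcal O(ph_j)$ of each other. For $j\ge1$, this follows from the two-scale relation, which also provides the entries. For $j=0$, it follows from the local linear independence of B-splines. In that case, only $\mathcal O(p)$ columns near the boundary are nontrivial, and for $m>p$ each is found by knot insertion in $\mathcal O(p^2)$ operations.

\subsection{Application of the smoother}

\begin{lemma}\label{lem:transform}
Let $m>p$. There is a matrix $U\in\mathbb R^{n\times n}$ such that $U^\top\underline MU=I$ and $D:=U^\top\underline\Kt U$ is diagonal. After $\mathcal O(p^2n)$ operations of setup, $D$ is known, and $U$ and $U^\top$ can be applied in $\mathcal O(pn)$ operations.
\end{lemma}

\begin{proof}
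For $k>\ell+1$, the nonzero subspaces in \eqref{eq:split} no longer change, so we may assume that $k\le\ell+1$. Start from the banded Cholesky factorization $\underline M=R_{-1}^\top R_{-1}$. For $j=0,\dots,k$, compute QR factorizations
\[
 R_{j-1}P_j=O_j\begin{bmatrix}R_j\\0\end{bmatrix}
\]
with square orthogonal $O_j$. By induction, $R_j^\top R_j$ is the mass matrix of $Z_j$. Thus $R_j$ is its Cholesky factor up to signs and has bandwidth $\mathcal O(p)$. Multiplication by $R_j$ turns the coefficients of a function in $Z_j$ into $L_2$-orthonormal coordinates. The matrix $O_j^\top$ splits such coordinates on $Z_{j-1}$ into those on $Z_j$ and orthonormal coordinates on the orthogonal complement of $Z_j$ in $Z_{j-1}$.

In each row of $R_{j-1}P_j$, the nonzero entries lie in $\mathcal O(p)$ consecutive columns. We sort the rows by their first nonzero entry and eliminate them one after the other, as is standard for banded least squares problems \cite{Bjorck}. Each row needs $\mathcal O(p)$ Givens rotations, each of which acts on $\mathcal O(p)$ columns. So $O_j$ is computed in $\mathcal O(p^2\dim Z_{j-1})$ operations and, stored as a permutation and a product of rotations, applied in $\mathcal O(p\dim Z_{j-1})$ operations. The dimensions of the spaces $Z_j$ add up to $\mathcal O(n)$.

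Composing $R_{-1}^{-1}$ with the $O_j$ gives the coefficient matrix of an orthonormal basis adapted to \eqref{eq:split}. In this basis, $\Kt$ is $\sigma_jI$ on the block belonging to $w_j$. The remaining block belongs to $r_0$ and has size at most $p$. We assemble it in $\mathcal O(p^2n)$ operations and diagonalize it, as in \cite{MTT}.
\end{proof}

As in the fast diagonalization method \cite{LRT}, we now have
\begin{equation}\label{eq:Linv}
 \underline L^{-1}=U^{\otimes d}\Big(I+\sum_{i=1}^dI\otimes\dots\otimes D\otimes\dots\otimes I\Big)^{-1}(U^\top)^{\otimes d},
\end{equation}
where $D$ stands in the $i$th position. The matrix in the middle is diagonal. Hence the $(k+2)^d$ subspaces never have to be treated individually.

\subsection{Computational costs}

\begin{theorem}\label{thm:cost}
Stop coarsening at the first level with at most $p$ intervals per direction. Then, for all $h$, $p$, $d$ and $k$, the V-cycle with the smoother \eqref{eq:L} takes $\mathcal O(p^2n)$ operations to set up and $\mathcal O(\nu dpN)$ operations per cycle.
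\end{theorem}

\begin{proof}
A univariate operation of cost $\mathcal O(pn)$ is applied along one coordinate direction in $\mathcal O(pN)$ operations. So \eqref{eq:Linv} and the grid transfers cost $\mathcal O(dpN)$. The same holds for $A$, because the pair $(A_i,M^i)$ of operators in $i$ dimensions obeys the recursion
\[
 A_i=A_{i-1}\otimes M+M^{i-1}\otimes K,\qquad M^i=M^{i-1}\otimes M,
\]
which requires three univariate multiplications per direction.

On every level but the coarsest, $m>p$. Coarsening therefore reduces both $n$ and $N$ by a factor of at most $(m/2+p)/(m+p)\le3/4$, and the costs of the levels form a geometric series. This also applies to the setup, which consists of Lemma~\ref{lem:transform} and the univariate Galerkin products. On the coarsest level, the univariate dimension is at most $2p$. There, the exact solver is \eqref{eq:Linv} with the dense eigenvector matrix of $(\underline K,\underline M)$ in place of $U$. It takes $\mathcal O(p^3)$ operations to set up and $\mathcal O(dp)$ operations per unknown to apply.
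\end{proof}

Together with Theorem~\ref{thm:main}, this shows that the energy norm of the error can be reduced by a factor $\varepsilon\le1/2$ in $\mathcal O(dpN\log(1/\varepsilon))$ operations after setup, with an absolute constant.

\section*{Appendix}

Here we prove Theorem~\ref{thm:tensor}. In two dimensions, estimates of this kind are obtained from tensor products of univariate Ritz projectors \cite{NYK,SMS20}. We argue differently. We rewrite the univariate estimate as a lower bound for the energy, and add these bounds over the coordinate directions. The function $\eta$ below is familiar from guaranteed lower bounds for eigenvalues \cite{Liu}.

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
Each univariate factor of $V_c$ contains the maximally smooth splines of the same degree on the same breakpoints. So we may assume maximum smoothness. Put $\theta=H/\pi$ and
\[
 \eta(\lambda)=\frac\lambda{1+\theta^2\lambda}\quad(0\le\lambda<\infty),\qquad\eta(\infty)=\theta^{-2}.
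\]
This function is increasing and concave with $\eta(0)=0$. Hence it is subadditive on $[0,\infty]$.

Consider one factor $\mathcal S$ of $V_c$. Choose an $L_2$-orthonormal basis of $\mathcal S$ which diagonalizes the stiffness operator, with eigenvalues $\lambda_j\ge0$. Complete it to an orthonormal basis of $L_2(0,1)$, and assign $\lambda_j=\infty$ to the additional functions. Let $u\in H^1(0,1)$, let $v\in\mathcal S$ be its Ritz projection, and denote their coefficients by $u_j$ and $v_j$. By Lemma~\ref{lem:ritz},
\begin{equation}\label{eq:1d}
 |u|_1^2=|v|_1^2+|u-v|_1^2\ge|v|_1^2+\theta^{-2}\norm{u-v}_0^2\ge\sum_j\eta(\lambda_j)u_j^2.
\end{equation}
The last step uses that the minimum of $\lambda y^2+\theta^{-2}(x-y)^2$ over $y$ is $\eta(\lambda)x^2$, and that $v_j=0$ if $\lambda_j=\infty$.

Now take the tensor product of these bases, indexed by $\alpha\in\mathbb N^d$. Let $\lambda^{(i)}_j$ be the eigenvalues in direction $i$, and put $\Lambda_\alpha=1+\sum_i\lambda^{(i)}_{\alpha_i}$. The basis functions with $\Lambda_\alpha<\infty$ span $V_c$ and diagonalize $A$ on it, with eigenvalues $\Lambda_\alpha$. For $u\in H^1(\Omega)$, we apply \eqref{eq:1d} on almost every line in direction $i$, integrate over the other variables and sum over $i$. Parseval's identity, subadditivity and $\eta(1)\le1$ give
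\begin{equation}\label{eq:dd}
 \norm u_A^2\ge\sum_\alpha\Big(1+\sum_{i=1}^d\eta\big(\lambda^{(i)}_{\alpha_i}\big)\Big)u_\alpha^2\ge\sum_\alpha\eta(\Lambda_\alpha)u_\alpha^2.
\end{equation}

Let $e$ be $A$-orthogonal to $V_c$, and define $v\in V_c$ by $v_\alpha=e_\alpha/(\theta^2\Lambda_\alpha)$ for $\Lambda_\alpha<\infty$. For these $\alpha$,
\[
 \eta(\Lambda_\alpha)(e_\alpha+v_\alpha)^2-\Lambda_\alpha v_\alpha^2=\theta^{-2}e_\alpha^2.
\]
For all other $\alpha$, we have $\eta(\Lambda_\alpha)e_\alpha^2=\theta^{-2}e_\alpha^2$. So \eqref{eq:dd} with $u=e+v$ yields
\[
 \norm e_A^2=\norm{e+v}_A^2-\norm v_A^2\ge\theta^{-2}\sum_\alpha e_\alpha^2=\theta^{-2}\norm e_0^2,
\]
which is the desired estimate.

To see that the constant is sharp, take maximally smooth splines of degree $p$ on a uniform grid. The functions $\cos(j\pi x_1)$ with $0\le j\le H^{-1}+p$ span a space whose dimension exceeds that of the univariate spline space. It therefore contains an $e\ne0$ which is $A$-orthogonal to $V_c$. This function satisfies $\norm e_A^2\le\big(1+\pi^2(H^{-1}+p)^2\big)\norm e_0^2$, and we let $H\to0$.
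\end{proof}

\end{document}
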